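\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}\newtheorem{defin}{Definition}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\leb{{\mathbf m}}
\newcommand\metr{{\mathbf d}}
\newcommand\ve{\varepsilon}
\newcommand\vt{\vartheta}
\newcommand\cB{{\mathcal B}}\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}\newcommand\cR{{\mathcal R}}
\newcommand\cU{{\mathcal U}}\newcommand\cW{{\mathcal W}}
\newcommand\bR{{\mathbb R}}\newcommand\bZ{{\mathbb Z}}
\newcommand\bP{{\mathbb P}}\newcommand\bE{{\mathbb E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
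\newenvironment{steps}{\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=4pt]}{\end{enumerate}}

\title[Optimal inducing schemes]{Optimal inducing schemes for multi-dimensional piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eslami proved that a piecewise expanding map with bounded distortion and controlled complexity induces a Gibbs--Markov map with finitely many images and return time tails $O(\kappa^n)$, for some $\kappa<1$. We determine the rates that these hypotheses guarantee. In every dimension $d\ge2$ they are exactly the $\kappa>\vt=\Lambda(1+\sigma)^{1/n_0}$, where $\Lambda,\sigma,n_0$ are the constants of the hypotheses. At $\vt=1$ exponential tails can fail. We also replace the complexity hypothesis by a necessary and sufficient condition. With no further assumption, we obtain full-branched schemes whose return times have the period of the map as their greatest common divisor.
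\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about the statistics of chaotic maps is proved with the towers of Young \cite{You98,You99}. One looks for a return time $\tau$ such that $T^\tau$ is Gibbs--Markov, and deduces mixing rates and limit theorems from the tail of $\tau$. For an expanding map with discontinuities the difficulty is that the discontinuities keep cutting the sets that the expansion enlarges. In dimension two and higher the cutting can win \cite{Tsu,Buz}.

Eslami \cite[Theorem~1]{Esl} treated maps with countably many branches whose inverses contract by a factor $\Lambda$, and for which $n_0$ iterates create at most $\sigma$ units of new boundary per unit of old boundary. He showed that if
\[
\vt:=\Lambda(1+\sigma)^{1/n_0}<1,
\]
then there is a Gibbs--Markov induced map with finitely many images and tails $O(\kappa^n)$, for an unspecified $\kappa<1$. His construction stops a small fraction of the mass after each recovery period, so the rate it gives is close to $1$.

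Our aim is to find the sharp form of this theorem. We show that every $\kappa>\vt$ can be achieved. For every $d\ge2$ and all admissible constants with $\sigma>0$, we construct a map for which no scheme achieves $\kappa=\vt$. The same construction shows that the theorem is false at $\vt=1$. We then drop the complexity hypothesis and prove that a scheme with exponential tails exists if and only if the \emph{first} time at which an orbit reaches some fixed scale has exponential tails. Finally, we obtain aperiodic full-branched schemes whenever all powers of the map are ergodic. This does not require the fully recurrent sets with nice boundary assumed in \cite[Theorem~2]{Esl}.

Let us place these results among earlier ones. Exponential mixing for multi-dimensional piecewise expanding maps was proved in \cite{Sau,BM,Esl17}, among other works, and bounds on essential spectral radii are given in \cite{BC}. For maps with singularities, \cite{AFLV} derives towers with stretched exponential tails from decay of correlations. Our growth lemma is a variant of those of Chernov \cite{Che} and Eslami \cite{Esl}. Measuring small pieces with an exponent $q<1$ is an idea of Chernov and Zhang \cite{CZ}, whose use in this setting is suggested in \cite{Esl17}. Inducing onto a finite global partition appears in Gou\"ezel \cite{Gou}.

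The closest precedent for the pointwise bound in Theorem~\ref{thm:iff}(a) is due to Pinheiro \cite[Theorem~F]{Pin}. Without assuming uniform expansion, he bounds an inducing time by the first zooming time of the map or, when the contraction is not strong enough, of a fixed iterate. In our setting no iterate is needed and the bound is two-sided. The partition we use for this is modelled on Bowen's construction of Markov partitions from pseudo-orbits \cite{Bow}. The usefulness of stopping at the first extendible branch is known from \cite{Bru,PSZ}.

Sections~\ref{sec:setting} and~\ref{sec:results} contain the hypotheses and the statements. The theorems are proved in Sections~\ref{sec:rate}--\ref{sec:full}, using lemmas whose proofs are postponed to the last two sections.

The following picture explains the number $\vt$ when $n_0=1$. Suppose that a thin strip is cut lengthwise into $1+\sigma$ strips, each of which is then thickened by $\Lambda^{-1}$. The thickness grows only by $\vt^{-1}$ per step, so mass of order $\vt^n$ has to wait $n$ steps before it can return. To achieve this rate we decompose every image into Whitney cubes and stop all the large cubes at once. To show that one cannot do better we build thin traps that use up the permitted complexity, and then use a little distortion to slow the escape further.

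\section{Setting and assumptions}\label{sec:setting}

We work in the setting of \cite{Esl}. Write $\metr$ for the Euclidean distance, $\leb$ for Lebesgue measure and $\cB(x,r)$ for open balls in $\bR^d$. For an open set $I$ put $\partial_\ve I=\{x\in I:\metr(x,\partial I)<\ve\}$, the boundary being taken in $\bR^d$. The phase space is a bounded open set $X\subset\bR^d$ with
\begin{equation}\label{eq:X}
\sup_{\ve>0}\ve^{-1}\leb(\partial_\ve X)<\infty .
\end{equation}
Let $\cP=\{O_h\}_{h\in\cH}$ be a countable partition (mod $0$) of $X$ into open sets. The map $T$ sends each $O_h$ homeomorphically onto an open set $V_h\subset X$. Both $T|_{O_h}$ and its inverse $h:V_h\to O_h$ are non-singular, and $Jh=d(\leb\circ h)/d\leb$. The inverse branches of $T^n$ form the set $\cH^n$, and for them too we write $h:V_h\to O_h$.

\begin{description}[leftmargin=0pt,itemsep=4pt]
\item[(H1) Uniform expansion] There are $\ve_1>0$ and $\Lambda\in(0,1)$ such that $\metr(hx,hy)\le\Lambda\,\metr(x,y)$ whenever $h\in\cH$, $x,y\in V_h$ and $\metr(x,y)\le\ve_1$.
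\item[(H2) Bounded distortion] There are $\alpha\in(0,1]$ and $\tilde D\ge0$ such that $Jh(x)\le e^{\tilde D\metr(x,y)^\alpha}Jh(y)$ for all $h\in\cH$ and $x,y\in V_h$.
\item[(H3) Complexity] There are $n_0\ge1$, $\ve_2>0$ and $\sigma\ge0$ such that, for all open $I\subset X$ with $\diam I\le\ve_2$ and all $\ve<\ve_2$,
\begin{equation}\label{eq:H3}
\sum_{h\in\cH^{n_0}}\leb\big(h(\partial_\ve T^{n_0}(I\cap O_h))\setminus\partial_{\Lambda^{n_0}\ve}I\big)\le\sigma\,\leb(\partial_{\Lambda^{n_0}\ve}I).
\end{equation}
The same holds with $n_0$ replaced by any smaller positive integer and $\sigma$ by some finite constant.
\end{description}

We put $\vt=\Lambda(1+\sigma)^{1/n_0}$. The controlled complexity hypothesis of \cite{Esl} is (H3) together with $\vt<1$. Our positive results do not use the last sentence of (H3), but our examples satisfy it.

Let $D=\tilde D/(1-\Lambda^\alpha)$. By (H1) and (H2), for $h\in\cH^n$ and $x,y\in V_h$ with $\metr(x,y)\le\ve_1$,
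\begin{equation}\label{eq:iter}
\metr(hx,hy)\le\Lambda^n\metr(x,y),\qquad Jh(x)\le e^{D\metr(x,y)^\alpha}Jh(y).
\end{equation}
We write $E\subset_0F$ if $\leb(E\setminus F)=0$, and $[E]_\delta=\{x\in X:\metr(x,E)<\delta\}$. For an open set $I\subset X$ and $x\in I\cap O_h$ with $h\in\cH^n$, let
\[
r_n^I(x)=\metr\big(T^nx,\partial T^n(I\cap O_h)\big),\qquad r_0^I(x)=\metr(x,\partial I).
\]

\begin{defin}\label{def:scheme}
A \emph{scheme} consists of a countable partition $\cP'$ (mod $0$) of $X$ into non-empty open sets and a function $\tau$, equal to a positive integer on each $A\in\cP'$, such that $G=T^\tau$ has the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item Each $A\in\cP'$ lies in $O_{h_A}$ for some $h_A\in\cH^{\tau(A)}$.
\item Each $GA$ agrees (mod $0$) with one of finitely many open subsets of $X$, the \emph{images}. Each image is a union (mod $0$) of elements of $\cP'$.
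\item On the whole of $GA$ the map $h_A$ is a contraction and $\log Jh_A$ is H\"older, with constants independent of $A$.
\end{enumerate}
The scheme has \emph{margin} $\delta>0$ if $[GA]_\delta\subset_0V_{h_A}$ for all $A$. A \emph{full-branched scheme} on an open set $Z\subset X$ is defined in the same way, with $\cP'$ a partition of $Z$ and $Z$ the only image.
\end{defin}

Thus a scheme is a Gibbs--Markov induced map with finitely many images, as constructed in \cite[Theorem~1]{Esl}. We write $\tau_k=\sum_{j<k}\tau\circ G^j$. A function $\varphi$ has \emph{tails $O(v_n)$} if $\leb(\varphi>n)=O(v_n)$. It has \emph{exponential tails} if this holds with $v_n=\kappa^n$ for some $\kappa<1$.

\section{Statement of the main results}\label{sec:results}

\begin{thm}\label{thm:rate}
Let $T$ satisfy \textup{(H1)--(H3)} with $\vt<1$. For every $\kappa\in(\vt,1)$ there is a scheme with positive margin such that
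\begin{enumerate}[label=\textup{(\alph*)}]
\item the images are disjoint cubes of equal size;
\item $\leb(\tau>n)=O(\kappa^n)$.
\end{enumerate}
\end{thm}

Neither the range of $\kappa$ nor the range of $\vt$ can be enlarged.

\begin{thm}\label{thm:sharp}
Let $d\ge2$, $\Lambda\in(0,1)$, $n_0\ge1$ and $\sigma>0$ be such that $\vt\le1$. There is a map satisfying \textup{(H1)--(H3)} with these constants for which every scheme satisfies
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\liminf_n\leb(\tau>n)^{1/n}>\vt$, if $\vt<1$;
\item $\lim_n\leb(\tau>n)^{1/n}=1$, if $\vt=1$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:rate} comes from a criterion that involves one iterate and is tested on cubes only, whereas (H3) is tested on all small open sets.

\begin{prop}\label{prop:cube}
Let $T$ satisfy \textup{(H1)} and \textup{(H2)}. Suppose that there are $q,\kappa\in(0,1)$ and $N\ge1$ such that every open dyadic cube $Q\subset X$ of sufficiently small side $s$ satisfies
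\begin{equation}\label{eq:cube}
\frac1{\leb(Q)}\int_Q\Big(\frac{s}{r_N^Q}\Big)^q\,d\leb\le\frac{\kappa^N}{8\sqrt d}.
\end{equation}
Then the conclusion of Theorem~\ref{thm:rate} holds for this $\kappa$.
\end{prop}

We turn to maps with no complexity hypothesis.

\begin{defin}
Let $x\in O_h$ with $h\in\cH^n$ and $n\ge1$. We call $n$ a \emph{$\delta$-large time} for $x$ if $\cB(T^nx,\delta)\cap X\subset_0V_h$. The first $\delta$-large time is denoted by $\ell_\delta(x)$, and is $\infty$ if there is none.
\end{defin}

The function $\ell_\delta$ is non-decreasing in $\delta$, and every scheme with margin $\delta$ satisfies $\tau\ge\ell_\delta$.

Call a positive sequence $v$ \emph{subexponential} if $v_n=\bP(Y>n)$ and $\bP(Y+Y'>n)\sim2v_n$, where $Y,Y'$ are independent copies of a non-negative integer random variable. Examples are $(n+1)^{-\beta}$ with $\beta>0$, and $e^{-cn^\gamma}$ with $c>0$ and $0<\gamma<1$.

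\begin{thm}\label{thm:iff}
Let $T$ satisfy \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $0<\delta<\delta'\le\ve_1$ and $\ell_{\delta'}<\infty$ a.e., then there is a scheme with margin $\delta$ such that $\ell_\delta\le\tau\le\ell_{\delta'}$ a.e.
\item If $T$ has any scheme, then $\ell_\delta<\infty$ a.e.\ for all small $\delta$. If its return time has exponential tails, or tails $O(v_n)$ with $v$ subexponential, then so does $\ell_\delta$.
\end{enumerate}
In particular, $T$ has a scheme with exponential tails if and only if $\ell_\delta$ has exponential tails for some $\delta>0$.
\end{thm}

\begin{rem}
We have $\leb(\ell_\delta>1)\to0$ as $\delta\to0$. So under the hypotheses of Theorem~\ref{thm:rate}, part (a) gives schemes with any rate $\kappa>\vt$ for which $G=T$ outside a set of arbitrarily small measure.
\end{rem}

The \emph{period} of $T$ on an invariant set $Y$ is the largest $p$ for which there is a measurable $\psi:Y\to\bZ/p\bZ$ with $\psi\circ T=\psi+1$ a.e.

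\begin{thm}\label{thm:full}
Let $T$ satisfy \textup{(H1)} and \textup{(H2)} and have a scheme. Then $X$ splits (mod $0$) into finitely many invariant sets $X_i$, on each of which $(T,\leb)$ is ergodic. For each $i$ there is a full-branched scheme on an open set $Z_i\subset_0X_i$, with return time $\tilde\tau$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the greatest common divisor of the values of $\tilde\tau$ is the period of $T$ on $X_i$;
\item if the given scheme has exponential tails, or tails $O(v_n)$ with $v$ subexponential, then so does $\tilde\tau$.
\end{enumerate}
In particular, if all powers of $(T,\leb)$ are ergodic, there is a single $X_i$ and the greatest common divisor is $1$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:sharp} concerns the class of maps with given constants, and an individual map may have better schemes. In Theorems~\ref{thm:iff}(b) and~\ref{thm:full}(b) a subexponential sequence $v$ is preserved exactly, but an exponential rate may change.
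\end{rem}

\section{Proof of Proposition~\ref{prop:cube} and Theorem~\ref{thm:rate}}\label{sec:rate}

Let $q\in(0,1)$. If a positive random variable $r$ satisfies $\bP(r<\ve)\le z\ve$ for all $\ve>0$, then
\begin{equation}\label{eq:moment}
\bE\,r^{-q}\le\int_0^\infty\min\{1,zv^{-1/q}\}\,dv=\frac{z^q}{1-q}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Fix a power of two $s_*$ so small that \eqref{eq:cube} holds for all $s\le s_*$, that $\sqrt d\,s_*\le\ve_1$, and that $e^{D(\sqrt d\,s_*)^\alpha}\le2$.
\begin{steps}
\item \emph{Whitney cubes.} For an open set $V\subset X$ consider the open dyadic cubes $Q$ of side $s(Q)\le s_*$ whose concentric triple $3Q$ lies in $V$. The maximal ones form a partition $\cW(V)$ of $V$ (mod $0$). If $Q\in\cW(V)$ and $s(Q)<s_*$, then the triple of the parent of $Q$ is not contained in $V$. Hence
\begin{equation}\label{eq:whitney}
\metr(y,\partial V)\le4\sqrt d\,s(Q)\qquad\text{for all }y\in Q.
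\end{equation}

\item \emph{The construction.} A \emph{piece} of generation $k$ will be a pair $(h,Q)$ with $h\in\cH^{kN}$ and $3Q\subset V_h$. It represents the set $hQ$, and it is either active or stopped. The pieces of generation $0$ are the pairs $(\mathrm{id},Q)$ with $Q\in\cW(X)$, and all of them are active. An active piece $(h,Q)$ of generation $k$ has the children
\[
(h\circ g,Q'),\qquad g\in\cH^N,\quad Q'\in\cW\big(T^N(Q\cap O_g)\big).
\]
They represent a partition (mod $0$) of $hQ$ into open sets. A child with $s(Q')=s_*$ is stopped: we put the set it represents into $\cP'$ and define $\tau=(k+1)N$ there. The other children are active.

\item \emph{The tail.} Let $\Phi_k=\sum s(Q)^{-q}\leb(hQ)$, summed over the active pieces of generation $k$. By \eqref{eq:X} and \eqref{eq:moment}, the function $\metr(\cdot,\partial X)^{-q}$ is integrable on $X$. With \eqref{eq:whitney} this gives $\Phi_0<\infty$.

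Let $(h,Q)$ be active of generation $k$. By \eqref{eq:iter}, $Jh\le2\leb(hQ)/\leb(Q)$ on $Q$. So by \eqref{eq:whitney} and \eqref{eq:cube}, its active children contribute to $\Phi_{k+1}$ at most
\[
\int_Q\Big(\frac{4\sqrt d}{r_N^Q}\Big)^qJh\,d\leb
\le8\sqrt d\,\frac{\leb(hQ)}{\leb(Q)}\int_Q(r_N^Q)^{-q}\,d\leb
\le\kappa^Ns(Q)^{-q}\leb(hQ).
\]
Thus $\Phi_k\le\kappa^{kN}\Phi_0$, and the set not stopped by time $kN$ has measure at most $s_*^q\kappa^{kN}\Phi_0$. So $\cP'$ is a partition (mod $0$) and $\leb(\tau>n)=O(\kappa^n)$.

\item \emph{The Markov property.} Property (G1) holds by construction. A stopped piece $(h,Q)$ has image $Q$, where $s(Q)=s_*$ and $3Q\subset V_h\subset X$. There are finitely many such cubes. Each belongs to $\cW(X)$, so it is a piece of generation $0$ and is the union (mod $0$) of its stopped descendants. This gives (G2) and the margin $s_*$. Property (G3) follows from \eqref{eq:iter}.\qedhere
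\end{steps}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Choose $\theta\in(\vt,\kappa)$ and then $q\in(0,1)$ with $\theta^q<\kappa$. A cube $Q$ of side $s$ satisfies $\leb(\partial_\ve Q)\le(2d/s)\ve\,\leb(Q)$. Let $N$ be a multiple of $n_0$. By Lemma~\ref{lem:growth} and \eqref{eq:moment}, the left-hand side of \eqref{eq:cube} is at most
\[
\frac{(2d\,\theta^N+C_\theta s)^q}{1-q}.
\]
Fix $N$ so large that $(3d\,\theta^N)^q/(1-q)\le\kappa^N/(8\sqrt d)$. Then \eqref{eq:cube} holds whenever $C_\theta s\le d\,\theta^N$, and Proposition~\ref{prop:cube} applies.
\end{proof}

\begin{rem}
For $d=1$ every $\kappa>\Lambda$ is achieved, so Theorem~\ref{thm:sharp} needs $d\ge2$. Indeed, let $N$ be a multiple of $n_0$. Lemma~\ref{lem:growth} with $I=X$, Fatou's lemma and bounded distortion give $\sum\sup_KJh<\infty$, where the sum is over $h\in\cH^N$ and the components $K$ of $V_h$. Each term is at most $\Lambda^N$. Select finitely many terms so that the rest sum to less than $\Lambda^N$. A short enough interval $Q$ meets at most two of the selected intervals $hK$, so $\leb(r_N^Q<\ve)\le6\Lambda^N\ve$. Now apply \eqref{eq:moment} and Proposition~\ref{prop:cube} as above.
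\end{rem}

\section{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
Until step (6) we take $d=2$ and $n_0=1$, so that $\vt=\Lambda+\sigma\Lambda$. Fix an integer $K\ge2\sigma$ and let $P_0=(0,1)^2$. The letter $C$ denotes constants depending only on $\Lambda,\sigma,K,d$, and ``small'' means small in terms of these.

\begin{steps}
\item \emph{A trap.} For small $t>0$ let $w=t^{1/4}$ and $P=(0,w)\times(-t,t)$. On $P$ we use the coordinates $s=x_1/w\in(0,1)$ and $y=x_2/t\in(-1,1)$. Put
\begin{gather*}
\lambda=\frac{\Lambda}{1+3t},\qquad a=\sigma\Lambda-t^{2/3},\qquad y_0=1-\lambda(1+t),\qquad c=y_0-a,\\
b=t^{1/2},\qquad \beta=\frac ba\Big(\lambda+a-\frac{a^2}K\Big).
\end{gather*}
Then $a>0$, $c>1-\vt\ge0$ and $0<\beta\le Ct^{1/2}\le1/2$.

Cut $P$ into $M$ vertical columns of width $p=w/M\le t$, where $M$ is large depending on $t$. In each column let $\xi\in(-1,1)$ be the affinely rescaled horizontal coordinate. Every column is partitioned in the same way, by branches of three types. For the first two types $V_h=P$, and we give $h$ as a map from the coordinates $(s,y)$ of $P$ to the coordinates $(\xi,y)$ of the column.

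\smallskip\noindent\emph{Two folded branches.} Let $f(s,y)=(1-|y|)(1+ts)$, and let $\xi(s,y)$ be the point of $[-s,s]$ nearest to $y(1+ts)/t$. Define
\[
h_\pm(s,y)=\big(\xi(s,y),\ \pm(1-\lambda f(s,y))\big).
\]
To analyse these maps put $Y=y(1+ts)$, so that $f=1+ts-|Y|$. Where $|Y|\ge ts$ we have $\xi=s\operatorname{sign}Y$ and $0<f\le1$. Where $|Y|<ts$ we have $\xi=Y/t$ and $f=1+t(s-|\xi|)>1$. It follows that $(s,y)\mapsto(\xi,f)$ is a Lipschitz injection, hence a homeomorphism, onto the open set
\[
\{|\xi|<1,\ 0<f<1+t(1-|\xi|)\}\setminus(\{0\}\times(0,1]),
\]
and that
\begin{equation}\label{eq:s}
s=|\xi|+t^{-1}\max\{f-1,0\}.
\end{equation}
In both regions $(s,Y)\mapsto(\xi,f)$ has determinant $-1$. In the original coordinates, therefore,
\[
Jh_\pm=\frac{\lambda(1+ts)}{2M}.
\]
The ranges of $h_\pm$ fill the part $|y|>y_0$ of the column, except for four right triangles and a null set. The point of the folding is that $h_\pm$ sends \emph{both} long sides of $P$ to $\partial P$.

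\smallskip\noindent\emph{$K$ band branches.} Divide $(y_0-2a,y_0)$ into $K$ equal intervals. Their midpoints $c_1,\dots,c_K$ have mean $c$. Define
\[
h_i(s,y)=(2s-1,\ g_i(y)),\qquad g_i(y)=c_i+\frac aK\Big(y+\frac\beta2(y^2-1)\Big).
\]
Then $g_i$ maps $(-1,1)$ onto the $i$-th interval, $g_i'(y)=\frac aK(1+\beta y)\le\Lambda$, and $Jh_i=g_i'/M$.

\smallskip\noindent\emph{Five exits.} What remains of the column consists of the four triangles and the rectangle $-y_0<y<y_0-2a$, which is non-empty because $c>0$. On each of these five sets, $T$ is the affine map with positive diagonal linear part that sends the bounding rectangle of the set onto $P_0$.

\item \emph{The map, and hypotheses \textup{(H1)} and \textup{(H2)}.} Let $t_0$ be small and $t_j=2^{-j}t_0$. For $j\ge1$ let $P_j$ be a translate of the trap with $t=t_j$, and let $w_j=t_j^{1/4}$ be its width. Place $P_0,P_1,\dots$ side by side, with disjoint closures and bounded union $X$. Their perimeters are summable, so \eqref{eq:X} holds.

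It remains to define $T$ on $P_0$. Stack horizontal strips of heights $t_j^2$, $j\ge1$, at the bottom of $P_0$. Cut the $j$-th strip into equal rectangles of width at most $t_j^2$, and map each onto $P_j$. Cut the rest of $P_0$ into $M_0\times M_0$ equal rectangles, where $M_0\ge1/t_0$, and map each onto $P_0$. All these maps are affine with diagonal linear part.

In the original coordinates, the vertical component of $h_\pm$ has gradient of norm at most $\lambda(1+t)+\lambda t^2/w\le\lambda(1+2t)<\Lambda$. The Lipschitz constant of its horizontal component tends to $0$ as $M\to\infty$. So $h_\pm$ is $\Lambda$-Lipschitz on the convex set $P$ when $M$ is large. The band branches have derivative $\operatorname{diag}(1/M,g_i')$, and the affine branches are $2t_0$-Lipschitz. Thus every inverse branch is $\Lambda$-Lipschitz on its whole domain.

The function $\log Jh_\pm$ is $1$-Lipschitz. The function $\log Jh_i$ depends only on $x_2$, which ranges over an interval of length $2t$, and it is $Ct^{-1/2}$-Lipschitz. The other Jacobians are constant. Hence (H2) holds with $\alpha=1/2$ and a constant independent of $j$.

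\item \emph{Hypothesis \textup{(H3)}.} Let $\ve_2=t_0$. Both sides of \eqref{eq:H3} are additive over the sets $I\cap P_j$, so we may assume that $I$ lies in one $P_j$. Put
\[
u=\Lambda\ve,\qquad I^\circ=I\setminus\partial_uI,\qquad E=\bigcup_{h:\,O_h\subset P_j}h(\partial_\ve V_h).
\]
If $hz\in I^\circ$ and $\cB(z,\ve)\subset V_h$, then $h\cB(z,\ve)\subset\cB(hz,u)\subset I$, so $z\notin\partial_\ve T(I\cap O_h)$. The left-hand side of \eqref{eq:H3} is therefore at most $\leb(E\cap I^\circ)$. We estimate this by Lemma~\ref{lem:slice}.

Suppose first that $P_j=P$ is a trap. Each $\partial_\ve V_h$ is covered by the $\ve$-neighbourhoods of the sides of $V_h$, which contribute to $E$ as follows.
\begin{itemize}[leftmargin=*]
\item \emph{Horizontal sides, folded branches.} If $t(1-|y|)<\ve$, then $h_\pm(s,y)$ is within $t\lambda f<u$ of $\partial P$. Such points are not in $I^\circ$.
\item \emph{Horizontal sides, other branches.} Since $g_i'(y)+g_i'(-y)=2a/K$, the band branches contribute horizontal strips of total height at most $2a\ve$. The exits contribute subsets of horizontal strips of total height at most $6t\ve$.
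\item \emph{All remaining sides.} For folded and band branches these give the points with $s<\ve/w$ or $s>1-\ve/w$. By \eqref{eq:s} and the formula for $h_i$, their images occupy a proportion at most $2\ve/w$ of each horizontal section of a column. For the exits the proportion is at most $3\ve$. So this part of $E$ is $(5\ve/w,p)$-sparse in the horizontal direction, in the sense defined before Lemma~\ref{lem:slice}. It lies in a horizontal slab of width $2t$.
\end{itemize}
Parts (a) and (b) of Lemma~\ref{lem:slice} now give, for small $t$,
\begin{equation}\label{eq:slack}
\frac{\leb(E\cap I^\circ)}{\leb(\partial_uI)}\le\frac{a+3t}\Lambda+\frac{5(2t+p)}{\Lambda w}\le\sigma-\frac{t^{2/3}}\Lambda+Ct^{3/4}\le\sigma .
\end{equation}

Now suppose that $I\subset P_0$. In the $j$-th strip the horizontal sides contribute total height at most $t_j\ve$. The vertical sides contribute a horizontally $(2\ve/w_j,t_j^2)$-sparse set in a slab of width $t_j^2$. In the rest of $P_0$, the set $E$ is the union of a horizontally and a vertically $(2\ve,t_0)$-sparse set, and $\diam I\le t_0$. By Lemma~\ref{lem:slice} the ratio in \eqref{eq:slack} is at most $C\sum_{j\ge0}t_j$, which is less than $\sigma$ for small $t_0$.

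\item \emph{Escape from a trap is slow.} For a function $\phi$ on a trap $P$ let $\cL\phi=\sum\phi\circ h\cdot Jh$, summed over the folded and band branches of all columns. Take $\phi=1+by$, so that $1/2\le\phi\le2$. Since $\phi\circ h_++\phi\circ h_-=2$ and $b\beta\le Ct$,
\begin{align*}
\cL\phi&=\lambda(1+ts)+a(1+\beta y)\Big(1+\frac bK\sum_{i=1}^Kg_i(y)\Big)\\
&\ge\lambda+a+\Big(a\beta+\frac{a^2b}K\Big)y+abc-Ct
=(\lambda+a)\phi+abc-Ct .
\end{align*}
The last equality is the definition of $\beta$. We have $\lambda+a\ge\vt-Ct^{2/3}$ and $c\ge1-\vt$. Hence $\cL\phi\ge\kappa(t)\phi$, where
\[
\kappa(t)=\vt+\tfrac12\sigma\Lambda(1-\vt)\,t^{1/2}-Ct^{2/3}.
\]
Consequently
\begin{equation}\label{eq:survive}
\leb\{x:\ x,Tx,\dots,T^nx\in P\}=\int_P\cL^n1\,d\leb\ge\tfrac12\int_P\cL^n\phi\,d\leb\ge\tfrac12\kappa(t)^n\leb(P).
\end{equation}

\item \emph{Conclusion.} Consider any scheme. By (G1), each set $GA$ lies in a single $P_j$. There are finitely many images, so for all large $j$ no $GA$ meets $P_j$. Almost every point that stays in such a $P_j$ up to time $n$ has $\tau>n$. By \eqref{eq:survive},
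\[
\liminf_n\leb(\tau>n)^{1/n}\ge\kappa(t_j)\qquad\text{for all large }j.
\]
If $\vt<1$, then $\kappa(t_j)>\vt$ for large $j$. If $\vt=1$, then $\kappa(t_j)\to1$. This proves (a) and (b).

\item \emph{Higher dimensions.} Replace each $P_j$, $j\ge0$, by $P_j\times(0,1)^{d-2}$. Let $T$ multiply each new coordinate by an integer at least $1/t_j$, modulo $1$. This adds to $E$ one $(2\ve,t_j)$-sparse set for each new direction, and $I$ lies in a slab of width $2t_j$ parallel to these directions. The ratios in step (3) grow by at most $Ct_j$, which both estimates allow. Nothing else changes.

\item \emph{General $n_0$.} Let $T_0:X_0\to X_0$ be the map constructed above for the constants $(\Lambda^{n_0},1,\sigma)$. For $0\le i<n_0$ let $\pi_i$ be dilation by $\Lambda^{-i}$ followed by a translation, chosen so that the sets $\pi_iX_0$ are far apart. Let $X$ be their union. Put $T=\pi_{i+1}\pi_i^{-1}$ on $\pi_iX_0$ for $i<n_0-1$, and $T=\pi_0T_0\pi_{n_0-1}^{-1}$ on the last copy. Then (H1) holds with the constant $\Lambda$, and (H2) holds.

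Let $1\le r\le n_0$ and $I\subset\pi_iX_0$, and consider \eqref{eq:H3} with $r$ in place of $n_0$. If $i+r<n_0$, its left-hand side vanishes. Otherwise $T^r=\pi_kT_0\pi_i^{-1}$ on $I$, with $k=i+r-n_0$, and the inequality is the one for $T_0$ applied to $\pi_i^{-1}I$ and $\Lambda^k\ve$. So (H3) holds.

If an element $A$ of a scheme lies in the last copy, then $GA$ lies in a single set $\pi_kP_j$. Applying the argument of step (5) to these elements gives $\liminf_n\leb(\tau>n)^{1/n}\ge\kappa(t_j)^{1/n_0}$ for all large $j$, where $\kappa(\cdot)$ now refers to $T_0$. The threshold of $T_0$ is $\vt^{n_0}$, so the theorem follows.\qedhere
\end{steps}
\end{proof}

\section{Proof of Theorem~\ref{thm:iff}}\label{sec:iff}

\begin{proof}[Proof of \textup{(a)}]
Apply Lemma~\ref{lem:labels} with $r=\delta'-\delta$. It assigns to each $x$ in a forward invariant set $X'$ of full measure a set $U_x\ni x$ of diameter at most $r$.
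\begin{steps}
\item Let $x\in X'\cap O_h$ with $h\in\cH^n$ and $n\ge1$. Call $n$ \emph{good} for $x$ if
\[
[U_{T^nx}]_\delta\subset_0V_h .
\]
Every $\delta'$-large time is good, and every good time is $\delta$-large. Let $\tau(x)$ be the first good time. Then $\ell_\delta\le\tau\le\ell_{\delta'}$ on $X'$.

\item For $k,n\ge1$ we claim:
\begin{enumerate}[label=(\roman*)]
\item if $k+n$ is good for $x$, then $n$ is good for $T^kx$;
\item if $k$ is good for $x$ and $n$ is good for $T^kx$, then $k+n$ is good for $x$.
\end{enumerate}
Let $x\in O_g$ and $T^kx\in O_h$, with $g\in\cH^k$ and $h\in\cH^n$. Then $V_{g\circ h}=\{y\in V_h:hy\in V_g\}$, which gives (i).

For (ii) put $U=U_{T^{k+n}x}$. Since $U\subset_0V_h$, the set $U\cap V_h$ is dense in $U$ by Lemma~\ref{lem:labels}(a). So every $y\in[U]_\delta\cap V_h$ is at distance less than $\delta$ from some $z\in U\cap V_h$. The same lemma gives $hz\in F_h(U)=U_{T^kx}$. By \eqref{eq:iter},
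\[
h([U]_\delta\cap V_h)\subset[U_{T^kx}]_\delta\subset_0V_g .
\]
Non-singularity now gives $[U]_\delta\subset_0V_{g\circ h}$, proving (ii).

Since $\tau<\infty$ a.e.\ and $T$ is non-singular, all iterates of $G=T^\tau$ are defined a.e. By (i) and (ii), the good times of almost every $x$ are exactly $\tau_1(x)<\tau_2(x)<\cdots$.

\item In particular, almost every point has infinitely many $\delta$-large times. By Lemma~\ref{lem:labels}(c), the non-empty sets $R_U$ form a finite partition $\cR$ (mod $0$) of $X$ into open sets. Let $\cQ_0=\cR$, and let $\cQ_n$ consist of the non-empty sets $h(R\cap V_h)$ with $h\in\cH^n$ and $R\in\cR$. Each $\cQ_n$ is a partition (mod $0$) into open sets. By Lemma~\ref{lem:labels}(b), $\cQ_{n+1}$ refines $\cQ_n$.

\item On $h(R_U\cap V_h)\in\cQ_n$ we have $U_{T^nx}=U$ a.e. So $n$ is good either for almost all or for almost no points of this set. As the partitions are nested, $\{\tau=n\}$ is a union (mod $0$) of elements of $\cQ_n$. Let $\cP'$ consist of these elements, for all $n\ge1$. It is a partition (mod $0$) that refines $\cR$ and satisfies (G1).

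If $A=h(R_U\cap V_h)\in\cP'$, then $[R_U]_\delta\subset[U]_\delta\subset_0V_h$. Hence $GA=R_U\cap V_h$ has full measure in $R_U$, which gives (G2) and the margin $\delta$. Since $\diam R_U\le\ve_1$, property (G3) follows from \eqref{eq:iter}.\qedhere
\end{steps}
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
We use the cylinders of the given scheme, described in Section~\ref{sec:cyl}. Take any $\delta$ so small that each image $Z$ contains a ball $\cB(z_Z,3\delta)$. Choose $k_0$ so that cylinders of length $k_0$ have diameter less than $\delta$, and let $\Delta_Z$ be such a cylinder meeting $\cB(z_Z,\delta)$. Then $\cB(y,\delta)\subset Z$ for all $y\in\Delta_Z$.

Let $\nu$ be as in Lemma~\ref{lem:stop}, and put $n=\tau_{(\nu(x)-1)k_0}(x)$. Let $Z$ be the image of the cylinder of length $(\nu(x)-1)k_0$ containing $x$. Then $T^nx\in\Delta_Z$, and $Z\subset_0V_h$ for the branch $h\in\cH^n$ with $x\in O_h$. So $n$ is a $\delta$-large time for $x$. Thus $\ell_\delta\le\tau_{\nu k_0}$ a.e., and Lemma~\ref{lem:stop} completes the proof.
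\end{proof}

\section{Proof of Theorem~\ref{thm:full}}\label{sec:full}

\begin{proof}
By Theorem~\ref{thm:iff}(b) and then (a), we may replace the given scheme by the one constructed in Section~\ref{sec:iff}, keeping the assumed type of tail.
\begin{steps}
\item Draw an arrow from $R\in\cR$ to $R'\in\cR$ if some element of $\cP'$ inside $R$ has image $R'$. Every vertex of this finite graph has an outgoing arrow. Choose one vertex $Z_i$ from each closed communicating class, and let $k_0=\#\cR$. From each $R$ a path of length less than $k_0$ leads to some $Z_i$. So $R$ contains a cylinder $\Delta_R$ of length $k_0$ whose points visit $\bigcup_iZ_i$ in fewer than $k_0$ steps of $G$.

By Lemma~\ref{lem:stop}, almost every $x$ has $G^jx\in\bigcup_iZ_i$ for some $1\le j\le\nu k_0$. By non-singularity there are infinitely many such $j$. The index $i$ is the same for all of them, because the classes are closed.

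Let $\tilde G=T^{\tilde\tau}$ be the first return map of $G$ to $Z_i$. Its branches are defined on cylinders with image $Z_i$, so it is a full-branched scheme. Since $\tilde\tau\le\tau_{\nu k_0}$, Lemma~\ref{lem:stop} gives (b). Let $p_i$ be the greatest common divisor of the values of $\tilde\tau$.

\item Let $\cN_i(x)$ be the set of good times $n$ for $x$ such that $T^nx\in Z_i$. Let $X_i$ be the set of $x$ for which $\cN_i(x)$ is infinite. By step (1) the $X_i$ partition $X$ (mod $0$), and $Z_i\subset_0X_i$. Property (i) of Section~\ref{sec:iff} gives
\begin{equation}\label{eq:shift}
n\in\cN_i(x),\ 0<k<n\quad\Longrightarrow\quad n-k\in\cN_i(T^kx).
\end{equation}
Hence $TX_i\subset X_i$ for all $i$, and so each $X_i$ is invariant (mod $0$).

For almost every $x\in X_i$ and all $k<n$ in $\cN_i(x)$, the point $T^kx$ lies in $Z_i$, and \eqref{eq:shift} shows that $n-k$ is a sum of values of $\tilde\tau$. So all elements of $\cN_i(x)$ have the same residue modulo $p_i$, which we denote by $-\psi(x)$. By \eqref{eq:shift}, $\psi\circ T=\psi+1$. The period is therefore at least $p_i$.

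\item Now let $p\ge1$ and $e\in\{0,1\}$, and let $\psi:X_i\to\bZ/p\bZ$ be measurable with $\psi\circ T=\psi+e$ a.e. The diameters of the cylinders of $\tilde G$ tend to $0$. By martingale convergence, for each $\eta>0$ there is a cylinder, of some length $k$, on which $\psi$ is constant outside a proportion $\eta$. On this cylinder $\psi\circ\tilde G^k-\psi$ is constant. By \eqref{eq:gibbs} for $\tilde G$, the function $\psi$ is constant on $Z_i$ outside a set of measure $O(\eta)$. So $\psi$ is a.e.\ constant on $Z_i$.

If $e=0$, then $\psi$ is a.e.\ constant on $X_i$, since every orbit in $X_i$ enters $Z_i$. This proves ergodicity. If $e=1$, then $\psi\circ\tilde G=\psi+\tilde\tau$ shows that $p$ divides $p_i$. This proves (a).

Finally, the function $\psi$ of step (2) is $T^{p_i}$-invariant, and it is non-constant if $p_i>1$. This gives the last assertion.\qedhere
\end{steps}
\end{proof}

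\section{Supplementary lemmas}

Write $|\cdot|$ for length on a line. Call a set $E$ \emph{$(\omega,p)$-sparse} in a given direction if $|E\cap J|\le\omega(|J|+p)$ for every segment $J$ in that direction. This holds if, on each line in that direction, $E$ is contained in a periodic set of period at most $p$ and density at most $\omega$.

\begin{lem}[Slicing]\label{lem:slice}
Let $I\subset\bR^d$ be bounded and open, let $u>0$ and $I^\circ=I\setminus\partial_uI$, and let $E$ be a Borel set.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If every line in some fixed direction meets $E$ in length at most $H$, then $\leb(E\cap I^\circ)\le\frac H{2u}\leb(\partial_uI)$.
\item If $E$ is $(\omega,p)$-sparse in some direction, and $E\cap I$ lies in a slab of width $H$ parallel to that direction, then $\leb(E\cap I^\circ)\le\frac{\omega(H+p)}u\leb(\partial_uI)$.
\end{enumerate}
\end{lem}

\begin{proof}
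(a) Suppose that a line $L$ contains a point of $I^\circ$. The component of $L\cap I$ through that point has length at least $2u$, and its two end segments of length $u$ lie in $\partial_uI$. Thus $|L\cap\partial_uI|\ge2u$, and Fubini's theorem gives the claim.

(b) Let $S$ be the slab and $L\subset S$ a line in the given direction. Consider the components $J$ of the open $u/2$-neighbourhood, in $L$, of $L\cap I^\circ$. Each $J$ lies in $I\setminus\partial_{u/2}I$. Its two open end segments of length $u/2$ are disjoint and miss $I^\circ$, so they lie in $\partial_uI$. Hence there are at most $|L\cap\partial_uI|/u$ components, and
\[
|L\cap E\cap I^\circ|\le\omega\,|L\cap(I\setminus\partial_{u/2}I)|+\frac{\omega p}u\,|L\cap\partial_uI| .
\]
Integrate over $L$. Part (a), applied with $u/2$ and the direction normal to $S$, gives $\leb(S\cap(I\setminus\partial_{u/2}I))\le\frac Hu\leb(\partial_uI)$, and the claim follows.
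\end{proof}

The next lemma provides a finite partition of small diameter that is respected by all inverse branches, even when there are infinitely many of them.

\begin{lem}[Compatible partition]\label{lem:labels}
Assume \textup{(H1)} and let $0<r\le\ve_1$. There exist a finite family $\cU$ of subsets of $X$ of diameter at most $r$, maps $F_h:\cU\to\cU$ for $h\in\bigcup_n\cH^n$, a set $X'$ of full measure with $TX'\subset X'$, and a measurable map $X'\to\cU$, $x\mapsto U_x$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $U\in\cU$, $h\in\cH^n$ and $x\in X'\cap O_h$,
\[
x\in U_x,\qquad h(U\cap V_h)\subset F_h(U),\qquad U_x=F_h(U_{T^nx}).
\]
Every non-empty relatively open subset of $U$ has positive measure.
\item Let $R_U$ be the largest open subset of $X$ on which $U_x=U$ a.e. These sets are disjoint, $R_U\subset\cl U$, and $h(R_U\cap V_h)\subset R_{F_h(U)}$. Their union $W$ is dense in $X$.
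\item Assume also \textup{(H2)}, and that for some $\delta\in(0,\ve_1]$ almost every point has infinitely many $\delta$-large times. Then $\leb(X\setminus W)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a grid of half-open cubes of diameter at most $(1-\Lambda)r/2$. Call their intersections with $X$ \emph{cells}, and let $S(x)$ be the cell containing $x$. Let $\cU$ consist of all unions of cells that have diameter at most $r$, including the empty union. Since $X$ is open, the last assertion of (a) holds.

For $h\in\cH$ let $F_h(U)$ be the union of the cells that meet $h(U\cap V_h)$. Its diameter is at most $\Lambda r+(1-\Lambda)r=r$. For $h=h_1\circ\dots\circ h_n$ put $F_h=F_{h_1}\circ\dots\circ F_{h_n}$. These maps preserve inclusion, and $h(U\cap V_h)\subset F_h(U)$.

Let $X'$ be the set of points whose forward orbit stays in $\bigcup_{h\in\cH}O_h$ and avoids the faces of the grid. It has full measure by non-singularity. For $x\in X'\cap O_h$ with $h\in\cH^n$ put
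\[
U_x^n=F_h(S(T^nx)),\qquad U_x^0=S(x).
\]
If $y\in O_g$ and $g\in\cH$, then $F_g(S(Ty))\supset S(y)$. So $U_x^n$ increases with $n$, and is eventually constant because $\cU$ is finite. Let $U_x$ be its final value. Letting $k\to\infty$ in $U_x^{n+k}=F_h(U^k_{T^nx})$ gives $U_x=F_h(U_{T^nx})$.

(b) The set $R_U$ exists by the Lindel\"of property. The first three assertions follow from (a) and non-singularity, since non-empty open sets have positive measure and $h(R_U\cap V_h)$ is open.

Given a non-empty open set $B\subset X$, choose $x\in B\cap X'$ with $U_x$ maximal under inclusion, and choose $n$ with $U_x=U_x^n$. For $y\in B\cap X'$ close to $x$ we have $U_y\supset U_y^n=U_x^n=U_x$, and so $U_y=U_x$. Hence $x\in W$.

(c) Let $E=X'\setminus W$. By (b), $TE\subset E$. Since $W$ is dense, finitely many balls $\cB(z_i,\delta/2)$ with $z_i\in W$ cover $X$. Choose $\rho\in(0,\delta/2)$ such that $\cB(z_i,2\rho)\subset W$ for all $i$, and choose $n_1$ with $\Lambda^{n_1}\delta<\rho$. Put $B_i=\cB(z_i,\rho)$, and let $e(y)$ be the first time at which the orbit of $y$ lies in $\bigcup_iB_i$. Let $E_n$ be the set of points of $E$ for which $n$ is $\delta$-large.

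Suppose that $x\in E_n\cap O_h$, where $h\in\cH^n$, and that $T^nx\in\cB(z_i,\delta/2)$. Then $B_i\subset_0V_h$, so \eqref{eq:iter} gives
\begin{equation}\label{eq:porous}
\leb\big(h(\cB(z_i,\delta/2)\cap V_h)\big)\le e^{D\delta^\alpha}\Big(\frac{\delta}{2\rho}\Big)^d\,\leb\big(h(B_i\cap V_h)\big).
\end{equation}
Let $y\in h(B_i\cap V_h)$ and $k\le n-n_1$. Then $\metr(T^ky,T^kx)<\rho$ and $T^kx\notin W$, so $T^ky$ lies in no $B_j$. Thus $n-n_1<e(y)\le n$.

Sum \eqref{eq:porous} over the pairs $(h,i)$ that arise in this way. The sets $O_h$ are disjoint and there are finitely many $i$, so $\leb(E_n)\le C\,\leb(n-n_1<e\le n)$ with $C$ independent of $n$. Hence $\sum_n\leb(E_n)\le Cn_1\leb(X)$. Almost every point of $E$ lies in infinitely many $E_n$, so $\leb(E)=0$ by the Borel--Cantelli lemma.
\end{proof}

\section{Toolbox}

\subsection{Growth}
The averaging over grids below is the device used in \cite{Che,Esl}. Here the grid serves only for one step of the estimate, so its cuts are not carried forward.

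\begin{lem}[Growth Lemma]\label{lem:growth}
Assume \textup{(H1)--(H3)} and let $\vt<\theta<1$. There is a constant $C_\theta$ with the following property. If $I\subset X$ is open and $\leb(\partial_\ve I)\le B\ve\,\leb(I)$ for all $\ve>0$, then for every multiple $n$ of $n_0$ and every $\ve>0$,
\[
\leb\{x\in I:r_n^I(x)<\ve\}\le(B\theta^n+C_\theta)\,\ve\,\leb(I).
\]
\end{lem}

\begin{proof}
Choose $\gamma>0$ so small that $\sqrt d\,\gamma\le\min\{\ve_1,\ve_2\}$ and that $\zeta:=e^{D(\sqrt d\gamma)^\alpha}(1+\sigma)$ satisfies $\zeta\Lambda^{n_0}\le\theta^{n_0}$. Let $\ve<\ve_2$ and $u=\Lambda^{n_0}\ve$.

Fix $h\in\cH^n$ and put $V=T^n(I\cap O_h)$. Take a grid of open cubes $S$ of side $\gamma$. For almost every $y\in V\cap S$ we have
\[
r^I_{n+n_0}(hy)=r^V_{n_0}(y)\ge r^{V\cap S}_{n_0}(y).
\]
By \eqref{eq:H3}, $\leb(r_{n_0}^{V\cap S}<\ve)\le(1+\sigma)\leb(\partial_u(V\cap S))$. Also $\partial_u(V\cap S)\subset\partial_uV\cup\partial_uS$. Using \eqref{eq:iter} on each cube, we obtain
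\[
\leb\{x\in I\cap O_h:r^I_{n+n_0}(x)<\ve\}\le\zeta\int_{\partial_uV}Jh\,d\leb+\zeta\int_{V\cap\bigcup_S\partial_uS}Jh\,d\leb .
\]
Average over all translates of the grid. A given point lies in $\bigcup_S\partial_uS$ with probability at most $2du/\gamma$, so the last integral has mean at most $(2du/\gamma)\,\leb(I\cap O_h)$. Summing over $h$ gives
\[
\leb(r^I_{n+n_0}<\ve)\le\zeta\Big(\leb(r_n^I<u)+\frac{2du}\gamma\leb(I)\Big).
\]
So the numbers $z_n=\sup_{\ve<\ve_2}\leb(r_n^I<\ve)/(\ve\,\leb(I))$ satisfy $z_0\le B$ and $z_{n+n_0}\le\theta^{n_0}(z_n+2d/\gamma)$. The lemma follows with
\[
C_\theta=\frac{2d}{\gamma(1-\theta^{n_0})}+\frac1{\ve_2},
\]
where the second term covers $\ve\ge\ve_2$.
\end{proof}

\subsection{Cylinders and stopped sums}\label{sec:cyl}
Fix a scheme. A \emph{cylinder of length $k$} is a non-empty set $\Delta=\bigcap_{j<k}G^{-j}A_j$ with $A_j\in\cP'$. The function $\tau_k$ is constant on $\Delta$. By (G1) and (G2), $\Delta$ lies in one $O_h$ with $h\in\cH^{\tau_k}$, and $G^k\Delta$ agrees (mod $0$) with the image $Z$ of $A_{k-1}$. We call $Z$ the image of $\Delta$.

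By (G3), diameters of cylinders tend to $0$ uniformly and exponentially in $k$, and $G^k|_\Delta$ has uniformly bounded distortion. As there are finitely many images, there is a constant $C$ such that for all cylinders $\Delta$ and all measurable $E$,
\begin{equation}\label{eq:gibbs}
C^{-1}\leb(E\cap Z)\le\frac{\leb(\Delta\cap G^{-k}E)}{\leb(\Delta)}\le C\,\leb(E\cap Z).
\end{equation}

We use Kesten's bound, together with the fact that subexponentiality is preserved under equivalence of tails \cite[Section~1.3 and Appendix~A3]{EKM}. In the form we need, they say the following. Let $v$ be subexponential, and let $Y'_1,Y'_2,\dots$ be independent and identically distributed non-negative integer random variables with $\bP(Y_1'>n)\sim cv_n$ for some $c>0$. Then for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eq:kesten}
\bP(Y'_1+\dots+Y'_k>n)\le C_\eta(1+\eta)^kv_n\qquad\text{for all }k,n.
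\end{equation}

\begin{lem}\label{lem:stop}
Let $k_0\ge1$, and for each image $Z$ let $\Delta_Z\subset Z$ be a cylinder of length $k_0$. Let $\nu(x)$ be the least $k\ge2$ such that $G^{(k-1)k_0}x\in\Delta_Z$, where $Z$ is the image of the cylinder of length $(k-1)k_0$ containing $x$. Then $\nu<\infty$ a.e. If $\tau$ has exponential tails, or tails $O(v_n)$ with $v$ subexponential, then so does $\tau_{\nu k_0}$.
\end{lem}

\begin{proof}
Let $\bP=\leb/\leb(X)$, and let $\cF_k$ be generated by the cylinders of length $kk_0$. The event $\{\nu>k\}$ and the variable $Y_k=\tau_{kk_0}-\tau_{(k-1)k_0}$ are $\cF_k$-measurable. By \eqref{eq:gibbs} there is $\varrho\in(0,1)$ such that $\bP(\nu>k\mid\cF_{k-1})\le\varrho\,1_{\{\nu>k-1\}}$ for $k\ge2$. In particular $\nu<\infty$ a.e.

By \eqref{eq:gibbs} again, the conditional probability of $\{\tau\circ G^j>n\}$ on any cylinder of length $j$ is at most $C\leb(\tau>n)$. It follows that
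\[
\bP(Y_k>n\mid\cF_{k-1})\le C'v'_n .
\]
If $\tau$ has tails $O(\kappa^n)$, a union bound gives this with $v'_n=\kappa^{n/k_0}$. In the subexponential case it holds with $v'=v$: conditionally, $Y_k$ is stochastically dominated by a sum of $k_0$ independent variables with tail $\min\{1,C''v_n\}$, and \eqref{eq:kesten} applies.

Let $Y'_1,Y'_2,\dots$ be independent with $\bP(Y'_k>n)=\min\{1,C'v'_n/\varrho\}$ for $n\ge0$. For every non-decreasing $f\ge0$ on the non-negative integers,
\begin{align*}
\bE[f(Y_k)\mid\cF_{k-1}]&\le\bE f(Y'_k)&&(k\ge1),\\
\bE[1_{\{\nu>k\}}f(Y_k)\mid\cF_{k-1}]&\le\varrho\,1_{\{\nu>k-1\}}\,\bE f(Y'_k)&&(k\ge2).
\end{align*}
Indeed, both inequalities hold for $f=1$ and for $f=1_{(n,\infty)}$, and every such $f$ is a non-negative combination of these. Use them to replace $Y_k,Y_{k-1},\dots,Y_1$ in turn. This gives
\begin{align*}
\bP(\tau_{\nu k_0}>n)&\le\sum_{k\ge2}\bP(\nu>k-1,\ Y_1+\dots+Y_k>n)\\
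&\le\sum_{k\ge2}\varrho^{k-2}\,\bP(Y'_1+\dots+Y'_k>n).
\end{align*}
In the subexponential case apply \eqref{eq:kesten} with $(1+\eta)\varrho<1$. In the exponential case choose $\eta>0$ with $\varrho\,\bE e^{\eta Y'_1}<1$. Markov's inequality then shows that the sum is $O(e^{-\eta n})$.
\end{proof}

\end{document}
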